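\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\rp}{\overline\rho^{\,\mathrm{proj}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Nm}{Nm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Density bounds in the inverse Galois problem for $\PSL_2(\FF_{\ell^r})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\PSL_2(\FF_{\ell^3})$ is a Galois group over $\QQ$ for an explicit set of primes $\ell$ of density greater than $0.996$, and that $\PSL_2(\FF_{\ell^5})$ is one for an explicit set of density greater than $0.59$. The new extensions come from a family of odd weight newforms whose behaviour at $2$ keeps the residual images large. For an arbitrary exponent $r\geq 2$, we realize $\PSL_2(\FF_{\ell^r})$ for a set of primes of density $\gg 1/(r^5\log r)$.
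\end{abstract}

\maketitle

\section{Introduction}

The inverse Galois problem predicts that each group $\PSL_2(\FF_{\ell^r})$ is the Galois group of an extension of $\QQ$. For a fixed $r\geq 1$, let $\delta(r)$ be the lower density of the set of primes $\ell$ for which this holds. For small even $r$, good bounds have been obtained from particular newforms; for example, $\delta(2)\geq 1-2^{-10}$ by \cite{DV}. Odd exponents are harder, because newforms of even weight tend to produce $\PGL_2(\FF_{\ell^r})$ instead. Zywina \cite{Z} got around this by using forms of weight $3$. He realized $\PSL_2(\FF_\ell)$ for all $\ell\geq 5$, and $\PSL_2(\FF_{\ell^3})$ for all odd $\ell\equiv \pm2,\pm3,\pm4,\pm6 \pmod{13}$, so that $\delta(3)\geq 2/3$. For general $r$, Dieulefait and Wiese \cite[Theorem~1.1]{DW} proved that $\delta(r)>0$; their theorem gives no estimate.

In this paper we raise the bound for $\delta(3)$ to $0.996$, treat $r=5$ explicitly, and bound every $\delta(r)$ from below by a fixed power of $1/r$. The general statements are in \S\ref{SS:general}, and the exponents $3$ and $5$ are discussed in \S\ref{SS:35}.

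We let $\Qbar$ be the algebraic closure of $\QQ$ in $\CC$ and put $G:=\Gal(\Qbar/\QQ)$.

\subsection{General results}\label{SS:general}

Take an odd integer $k\geq 5$ and an integer $0\leq c\leq 3$. Let $A_{k,c}$ be the square matrix whose rows and columns are indexed by the integers $0\leq a\leq k-2$ with $a\equiv c \pmod 4$, and whose $(a,a')$ entry is
\[
\text{the coefficient of $x^{a'}$ in } (1+x)^a(1-2x)^{k-2-a}.
\]
Let $P_{k,c}\in\ZZ[x]$ be its characteristic polynomial; the degree is about $k/4$.

\begin{theorem}\label{T:criterion}
Let $\ell\geq 5$ be a prime and let $r\geq 3$ be odd. Suppose that, for some $k$ and $c$, the reduction of $P_{k,c}$ modulo $\ell$ has an irreducible factor of degree $r$ and multiplicity one. Then $\PSL_2(\FF_{\ell^r})$ is the Galois group of an extension of $\QQ$ that is unramified at all primes $p\nmid 2\ell$.
\end{theorem}

Unlike the criteria of \cite{Z}, which apply to arbitrary non-CM newforms, this involves no set of exceptional primes depending on the form, and no test to separate $\PSL_2$ from $\PGL_2$. Both points are settled, for all $k$ at once, by the local representation that we prescribe at $2$.

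Our second result uses other newforms and applies to every exponent.

\begin{theorem}\label{T:all r}
Take any $r\geq 2$. Let $R$ be the product of the primes dividing $2r$, and let $q$ be the least prime with $q\equiv\pm3\pmod 8$ and $q\nmid r$. Then
\[
\delta(r)\geq \frac{1}{3q\,r^2R^3}.
\]
In particular, $\delta(r)\gg 1/(r^5\log r)$ with an absolute implied constant.
\end{theorem}

\begin{remark}
The use of odd weight to obtain $\PSL_2$ is taken from \cite{Z}. Local conditions that force a large residual image go back to the good dihedral primes of Khare and Wintenberger \cite{KW}, which were applied to the inverse Galois problem in \cite{W08} and \cite{DW}; we use a non-dihedral condition at $2$ in their place. The outline of the proof of Theorem~\ref{T:all r} is that of \cite{DW}: put a cyclic field inside the coefficient field, and rule out inner twists locally. What we add is a choice of level that is polynomial in $r$, and a counting lemma that avoids the degree of the Galois closure.
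\end{remark}

\subsection{The exponents $3$ and $5$}\label{SS:35}

Let $\mathcal P$ be the set of the eleven polynomials $P_{k,c}$ with $(k,c)$ in the following list:
\[
\begin{array}{ll}
\text{degree } 3: & (11,0),\ (13,0),\ (15,2);\\
\text{degree } 4: & (15,0),\ (17,0),\ (17,1),\ (19,2);\\
\text{degree } 5: & (19,0),\ (21,0),\ (21,1),\ (23,2).
\end{array}
\]
Let $\mathcal S_r$ be the set of primes $\ell\geq5$ modulo which some member of $\mathcal P$ has an irreducible factor of degree $r$ and multiplicity one.

\begin{theorem}\label{T:35}
\hfill
\begin{enumerate}
\item[(i)] The group $\PSL_2(\FF_{\ell^3})$ is a Galois group over $\QQ$ whenever $\ell\in\mathcal S_3$ or $\ell$ is an odd prime congruent to $\pm2$, $\pm3$, $\pm4$ or $\pm6$ modulo $13$. These primes have density
\[
1-2^{11}/3^{12}=0.9961\ldots.
\]
The set $\mathcal S_3$ alone has density $1-(2/3)^{11}=0.9884\ldots$.
\item[(ii)] The group $\PSL_2(\FF_{\ell^5})$ is a Galois group over $\QQ$ for all $\ell\in\mathcal S_5$. This set has density $1-(4/5)^4=0.5904$.
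\end{enumerate}
\end{theorem}

The congruence classes in (i) are those of \cite{Z}. As an example of the rest, we have
\[
A_{11,0}=\begin{pmatrix}1&2016&2304\\ 1&-39&-48\\ 1&-42&-15\end{pmatrix}
\quad\text{and}\quad P_{11,0}=x^3+53x^2-5805x+74871,
\]
so $\PSL_2(\FF_{\ell^3})$ occurs for each $\ell\geq 5$ modulo which this cubic has no root.

\begin{remark}
One expects that $\delta(r)=1$ for all $r$. We have not proved this for any $r>1$. Our method would give it for odd $r$ if the Galois group of $P_{k,c}$ were known to contain the alternating group for infinitely many $(k,c)$. This is a statement in the spirit of Maeda's conjecture, cf.~\cite{W13}.
\end{remark}

\section{The fields $K$ and $L$}\label{S:background}

We recall some known results. Let $f=\sum a_nq^n$ be a newform of weight $k\geq2$, level $N$ and nebentypus $\varepsilon$, with coefficient field $E$. For primes $p\nmid N$, we have
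\begin{equation}\label{E:conj}
\overline{a}_p=\varepsilon(p)^{-1}a_p.
\end{equation}
Put $r_p:=a_p^2/\varepsilon(p)$. As in \cite{Z}, let $K$ be the field generated by the $r_p$, and let $L$ be the field generated by their square roots. The extension $L/K$ is finite and Galois, and its group is killed by $2$.

For a prime $\Lambda$ of $E$ over $\ell$, let $\rho_\Lambda\colon G\to\GL_2(\OO_\Lambda)$ be Deligne's representation and let $\rp_\Lambda\colon G\to \PGL_2(\FF_\Lambda)$ be its projective reduction. They are unramified at $p\nmid N\ell$, and
\begin{equation}\label{E:invariant}
(\tr^2\!/\!\det)(\rho_\Lambda(\Frob_p))=r_p/p^{k-1}.
\end{equation}

\begin{theorem}[{\cite{R}; \cite[Theorems 1.1 and 1.2]{Z}}]\label{T:RZ}
Suppose that $f$ is non-CM. The following holds for all but finitely many $\Lambda$. Let $\lambda$ be the prime of $K$ below $\Lambda$. If $\lambda$ splits completely in $L$, and if $k$ is odd or $[\FF_\lambda:\FF_\ell]$ is even, then $\rp_\Lambda(G)\cong\PSL_2(\FF_\lambda)$.
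\end{theorem}

When $f$ is non-CM, the extension $E/K$ is Galois. Moreover, for each $\gamma\in\Gal(E/K)$, the conjugate $f^\gamma$ is the twist of $f$ by a Dirichlet character $\eta$ that is unramified at all $p\nmid N$ and satisfies $\eta^2=\varepsilon^\gamma/\varepsilon$, cf.~\cite[\S2.1]{Z}.

We also use Carayol's theorem \cite{C}: for $p\neq \ell$, the Frobenius-semisimplified Weil--Deligne representation of $\rho_\Lambda$ at $p$ corresponds, under the local Langlands correspondence, to the local component of $f$ at $p$. In particular, if $N$ and the conductor of $\varepsilon$ have the same $p$-adic valuation, then inertia at $p$ acts by $1\oplus\varepsilon_p$, where $\varepsilon_p$ is the $p$-part of $\varepsilon$.

\section{A family of newforms}\label{S:family}

Fix $k$ and $c$ as in \S\ref{SS:general} and put $n:=k-2$. We will show that $-4iA_{k,c}$ is similar to a Hecke operator on a space of quaternionic forms.

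Let $B=\QQ(i)\oplus\QQ(i)j$ be the quaternion algebra with $j^2=-1$ and $jz=\bar zj$. It is ramified exactly at $2$ and $\infty$, and its reduced norm is $\Nm(z+wj)=z\bar z+w\bar w$. Let $V$ be the space of complex homogeneous polynomials of degree $n$ in $X$ and $Y$. The group $B^\times$ acts on $V$, with $z+wj$ acting by the substitution
\[
X\mapsto zX-\bar wY,\qquad Y\mapsto wX+\bar zY.
\]

\subsection{A character at $2$}

Let $v$ be the valuation of $\QQ_2(i)$ with $v(1+i)=1$, and let $\mathfrak p$ be the maximal ideal. We have $\QQ_2(i)^\times=(1+i)^\ZZ\times\langle i\rangle\times(1+\mathfrak p^3)$. So there is a unique character $\chi_0\colon\QQ_2(i)^\times\to\QQ(i)^\times$ that is trivial on $1+\mathfrak p^3$ and satisfies
\[
\chi_0(z)=z^c\,\bar z^{\,n-c}\quad\text{for } z\in\{i,\,1+i\}.
\]
Since $n$ is odd, $\chi_0(-1)=-1$. Hence $\chi_0(z)=-1$ whenever $v(z-1)=2$.

Put $B_2:=B\otimes\QQ_2$ and define the open subset
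\[
J:=\{z(1+wj): z\in\QQ_2(i)^\times,\ w\in\mathfrak p\}
\]
of $B_2^\times$. For $w\in\mathfrak p$, let $e(w)$ be $1$ if $v(w)=1$ and $0$ otherwise. Define $\chi\colon J\to\QQ(i)^\times$ by
\[
\chi\big(z(1+wj)\big):=\chi_0(z)\,i^{e(w)}.
\]

\begin{lemma}\label{L:J}
The set $J$ is a group and $\chi$ is a character of it. Moreover, $B_2^\times$ is the union of the cosets $gJ$, where $g$ is $1$, $j$, or $1+\zeta j$ with $\zeta\in\langle i\rangle$.
\end{lemma}
\begin{proof}
The set $J$ is stable under quaternion conjugation and under scalars, hence under inversion. For $w,w'\in\mathfrak p$, we have
\[
(1+wj)z=z\Big(1+\frac{w\bar z}{z}j\Big),\qquad
(1+wj)(1+w'j)=(1-w\bar w')\Big(1+\frac{w+w'}{1-w\bar w'}j\Big).
\]
So $J$ is a group. The function $e$ is unchanged by multiplication by units, and it is additive modulo $2$. The value $\chi_0(1-w\bar w')$ is $-1=i^2$ if $e(w)=e(w')=1$, and is $1$ otherwise. Therefore $\chi$ is multiplicative.

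Now take $x=z+wj\in B_2^\times$. If $v(w)>v(z)$, then $x\in J$. If $v(w)<v(z)$, then $x\in jJ$. In the remaining case, we may multiply on the right by an element of $\QQ_2(i)^\times$ and assume that $x=1+wj$ with $w$ a unit. Choose $\zeta\in\langle i\rangle$ with $w\equiv\zeta\pmod{\mathfrak p^3}$. Then
\[
2(1+\zeta j)^{-1}x=(1+\zeta\bar w)+(w-\zeta)j.
\]
This lies in $J$, because $v(1+\zeta\bar w)=2$ and $v(w-\zeta)\geq3$.
\end{proof}

\begin{lemma}\label{L:no twist}
Let $\tau$ be an irreducible smooth representation of $B_2^\times$ that has a non-zero vector on which $J$ acts by $\chi$. Then $\dim\tau>1$, and $\tau\not\cong\tau\otimes(\eta\circ\Nm)$ for every character $\eta$ of $\QQ_2^\times$ of order $2$.
\end{lemma}
\begin{proof}
The characters of $B_2^\times$ factor through $\Nm$ and so are trivial on $-1$. Since $\chi(-1)=-1$, we have $\dim\tau>1$.

Suppose that $\tau\cong\tau\otimes(\eta\circ\Nm)$ with $\eta^2=1$. Then $\tau|_J$ contains both $\chi$ and $\chi\cdot(\eta\circ\Nm)$. By Frobenius reciprocity and Mackey's formula, there is a $g\in B_2^\times$ such that
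\[
\chi(gug^{-1})=\chi(u)\,\eta(\Nm u)\quad\text{for all } u\in J\cap g^{-1}Jg.
\]
This condition depends only on $JgJ$. The four elements $1+\zeta j$ are conjugate under powers of $1+i\in J$, so by Lemma~\ref{L:J} we may take $g\in\{1,j,1+j\}$.

If $g=j$, then $u=i$ gives $\chi(-i)=\chi(i)$, which is false. Suppose that $g=1+j$. The element $u=1+2j$ commutes with $g$ and gives $\eta(5)=1$. For $u=1+2i$, we have $\chi(u)=-1$ and $\chi(gug^{-1})=\chi(1-2ij)=1$. This gives $\eta(5)=-1$, a contradiction.

So $g=1$ and $\eta$ is trivial on $\Nm(J)$. The elements $1+i$, $1+(1+i)j$ and $1+2i$ of $J$ have norms $2$, $3$ and $5$, which generate $\QQ_2^\times$ modulo squares. Hence $\eta=1$.
\end{proof}

\subsection{Hecke operators}

Let $\mathcal H\subseteq B$ be the Hurwitz order and put $\mathcal H_p:=\mathcal H\otimes\ZZ_p$. Let $\widehat B^\times$ be the group of finite ideles of $B$, and define $U:=J\times\prod_{p\neq2}\mathcal H_p^\times$. Let $\mathcal M$ be the space of functions $F\colon\widehat B^\times\to V$ that satisfy
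\[
F(\gamma xu)=\chi(u_2)\cdot\gamma F(x)\quad\text{for all }\gamma\in B^\times,\ u\in U.
\]
For an odd prime $p$, define $(T_pF)(x):=\sum_h F(xh)$. Here $h$ runs over representatives of the $p+1$ cosets $h\mathcal H_p^\times$ of elements of $\mathcal H_p$ whose norm has valuation $1$. These operators commute.

\begin{lemma}\label{L:Hecke}
The map $F\mapsto F(1)$ identifies $\mathcal M$ with the span of the monomials $X^aY^{n-a}$ with $a\equiv c\pmod4$. In this basis, every $T_p$ has entries in $\QQ(i)$, and $T_3$ is similar to $-4iA_{k,c}$.
\end{lemma}
\begin{proof}
The order $\mathcal H$ has class number one, and the coset representatives in Lemma~\ref{L:J} lie in $B^\times$ and are units at all odd primes. Therefore, $\widehat B^\times=B^\times U$.

Take any $z+wj\in B^\times\cap U$. Then $z,w\in\ZZ[i,1/2]$, we have $v(w)>v(z)$, and the norm is a power of $2$. After multiplying by a power of $1+i$, we may assume that $v(z)=0$. Then $z,w\in\ZZ[i]$ and the norm is odd, so it equals $1$. Thus $w=0$ and $z\in\langle i\rangle$. This shows that $B^\times\cap U$ is generated by $i$ and $1+i$.

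So $\mathcal M$ is identified with the subspace of $V$ on which $i$ and $1+i$ act by $\chi_0$. An element $z\in\QQ(i)^\times$ multiplies $X^aY^{n-a}$ by $z^a\bar z^{\,n-a}$, and $(1+i)/(1-i)=i$. The first assertion follows. The entries of $T_p$ lie in $\QQ(i)$ since $\chi$ and the action of $B^\times$ on $V$ are defined over $\QQ(i)$.

The four elements $\gamma_w=1+wj$ with $w=\pm1\pm i$ have norm $3$. They represent the four cosets that define $T_3$, since the coefficient $w'-w$ of $j$ in $\bar\gamma_w\gamma_{w'}$ is prime to $3$ when $w\neq w'$. The idele with component $\gamma_w$ at $3$ and $1$ elsewhere is of the form $\gamma_wu$, with $u\in U$ and $u_2=\gamma_w^{-1}$. As $\chi(\gamma_w)=i$, we obtain
\[
(T_3F)(1)=-i\sum_w\gamma_wF(1).
\]
Let $\alpha_{a,a'}$ be the coefficient of $x^{a'}$ in $(1+x)^a(1-2x)^{n-a}$. Substituting $X=-\bar wx$ and $Y=1$, and using $w\bar w=2$, we find that
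\[
\gamma_w(X^aY^{n-a})=(X-\bar wY)^a(wX+Y)^{n-a}=\sum_{a'}(-\bar w)^{a-a'}\alpha_{a,a'}X^{a'}Y^{n-a'}.
\]
The sum of $(-\bar w)^{a-a'}$ over the four $w$ is $4(-4)^{(a-a')/4}$ if $a\equiv a'\pmod 4$, and is $0$ otherwise. So, after rescaling the basis vectors, the matrix of $T_3$ is the transpose of $-4iA_{k,c}$.
\end{proof}

\begin{lemma}\label{L:newform}
Let $\theta\in\Qbar$ be a simple root of $P_{k,c}$. There is a newform $f$ of weight $k$, with level a power of $2$ and $E\subseteq\QQ(i,\theta)$, such that:
\begin{enumerate}
\item[(i)] for each odd prime $p$, the number $r_p$ is the square of an algebraic integer in $\QQ(\theta)$, and $r_3=16\theta^2$;
\item[(ii)] for each $\Lambda\nmid 6$, the group $\rp_\Lambda(G)$ has a subgroup isomorphic to $\mathfrak A_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{L:Hecke}, the kernel of $T_3+4i\theta$ on $\mathcal M$ is a line defined over $\QQ(i,\theta)$. Each $T_p$ thus acts on it by a scalar $a_p\in\QQ(i,\theta)$. For odd $p$, the central idele with component $p$ at $p$ and $1$ elsewhere acts on $\mathcal M$ by $\chi_0(p)^{-1}p^n=\big(\frac{-4}{p}\big)p^{k-2}$.

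The space of smooth $B^\times$-equivariant functions $\widehat B^\times\to V$ is a direct sum of irreducible representations of $\widehat B^\times$. Since our eigenvalue is simple, its line lies in one of the summands. Call this summand $\pi$. By the Jacquet--Langlands correspondence \cite[\S\S14--16]{JL}, there is a newform $f$ of weight $k$, level a power of $2$ and nebentypus $\big(\frac{-4}{\cdot}\big)$, whose $p$-th coefficient is $a_p$ for odd $p$ and whose component at $2$ is the transfer of $\pi_2$.

By (\ref{E:conj}), $a_p$ is real if $p\equiv1\pmod4$ and is purely imaginary if $p\equiv 3\pmod 4$. Since $a_3=-4i\theta$, the number $\theta$ is real. Put $b_p:=a_p$ or $b_p:=a_p/i$ in the two cases, respectively. Then $b_p$ is a real element of $\QQ(i,\theta)$, so it lies in $\QQ(\theta)$. We have $r_p=b_p^2$, which proves (i).

Lemma~\ref{L:no twist} applies to $\pi_2$. The local Jacquet--Langlands and Langlands correspondences commute with twisting, and they take irreducible representations of $B_2^\times$ of dimension greater than $1$ to irreducible representations of the Weil group, cf.~\cite{BH}. So, by Carayol's theorem, the restriction of $\rho_\Lambda$ to the Weil group of $\QQ_2$ is absolutely irreducible and is not isomorphic to any of its non-trivial quadratic twists. Its projective image is therefore finite, and is neither cyclic nor dihedral. It is also solvable, so it is $\mathfrak A_4$ or $\mathfrak S_4$. The kernel of $\PGL_2(\OO_\Lambda)\to\PGL_2(\FF_\Lambda)$ is a pro-$\ell$ group with $\ell\geq5$, and (ii) follows.
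\end{proof}

\section{Proof of Theorem~\ref{T:criterion}}

By Hensel's lemma, $P_{k,c}$ has a simple root in the unramified extension of $\QQ_\ell$ of degree $r$ whose reduction generates $\FF_{\ell^r}$. We thus have a simple root $\theta\in\Qbar$, and a prime of $\QQ(\theta)$ with residue field $\FF_\ell(\bar\theta)=\FF_{\ell^r}$, where $\bar\theta$ is the reduction of $\theta$. Let $f$ be the newform of Lemma~\ref{L:newform}. Extend our prime to $\QQ(i,\theta)$, let $\Lambda$ be the prime of $E$ below it, and put $H:=\rp_\Lambda(G)$. The representation $\rp_\Lambda$ is unramified at all $p\nmid2\ell$, so it suffices to show that $H\cong\PSL_2(\FF_{\ell^r})$.

Let $T$ be the set of values of $\tr^2\!/\!\det$ on $H$. Since $k-1$ is even, Lemma~\ref{L:newform}(i), equation (\ref{E:invariant}) and the Chebotarev density theorem show that $T$ consists of squares of elements of $\FF_{\ell^r}$. It contains $16\bar\theta^2/3^{k-1}$, and $\FF_\ell(\bar\theta^2)=\FF_\ell(\bar\theta)$ because $r$ is odd. So $T$ generates the field $\FF_{\ell^r}$.

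By Dickson's theorem \cite[II, Satz~8.27]{H}, a finite subgroup of $\PGL_2(\overline\FF_\ell)$ lies in a Borel subgroup, or is dihedral, or is isomorphic to $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$, or is conjugate to $\PSL_2(\FF)$ or $\PGL_2(\FF)$ for a finite field $\FF$.

The first two cases are impossible for $H$, since it contains $\mathfrak A_4$ and $\ell\geq5$. In the third case every element has order at most $5$. Then $T$ lies in the set consisting of $0$, $1$, $2$, $4$ and the roots of $x^2-3x+1$, which contradicts $r\geq3$. So we are in the last case. There $T$ generates $\FF$, and hence $\FF=\FF_{\ell^r}$. Finally, $\tr^2\!/\!\det$ takes non-square values on $\PGL_2(\FF)$: use a matrix with trace $1$ and non-square determinant. Therefore, $H\cong\PSL_2(\FF_{\ell^r})$.

\section{Proof of Theorem~\ref{T:all r}}

\subsection{Some group theory}

Let $H$ be a group of permutations of a set $\mathcal X$ of cardinality $d$. We say that a tuple $(x_1,\ldots,x_r)$ of distinct points is a \emph{cycle of} $h\in H$ if $h$ maps it to $(x_2,\ldots,x_r,x_1)$.

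\begin{lemma}\label{L:count}
Let $\omega$ be a cycle of some element of $H$, and let $\Omega$ be its $H$-orbit in $\mathcal X^r$. Then at least $|H|/d$ elements of $H$ have a cycle that lies in $\Omega$.
\end{lemma}
\begin{proof}
The cyclic shift of coordinates commutes with $H$ and maps $\omega$ into $\Omega$, so it preserves $\Omega$. Each tuple in $\Omega$ is therefore a cycle of exactly $|H|/|\Omega|$ elements. So there are exactly $|H|$ pairs $(h,\omega')\in H\times\Omega$ in which $\omega'$ is a cycle of $h$. A given $h$ occurs in at most $d$ pairs, since a cycle of $h$ is determined by its first entry.
\end{proof}

\subsection{A newform of small degree}

Take $r$, $R$ and $q$ as in the theorem. Put $k:=3$ if $r$ is odd and $k:=2$ if $r$ is even. For $p\mid 2r$, let $e_p$ be the $p$-adic valuation of $r$. For odd $p\mid r$, choose a Dirichlet character $\mu_p$ of conductor $p^{e_p+2}$ and order $p^{e_p+1}$. Choose an even character $\mu_2$ of conductor $2^{e_2+5}$ and order $2^{e_2+3}$. Define
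\[
\mu:=\prod_{p\mid2r}\mu_p\quad\text{and}\quad\varepsilon:=\mu^2\cdot\Big(\frac{-4}{\cdot}\Big)^k.
\]
The character $\varepsilon$ has conductor $M:=4rR^2$ and order $m:=2rR$, and $\varepsilon(-1)=(-1)^k$.

\begin{lemma}\label{L:small}
There is a non-CM newform $f$ of weight $k$, level $Mq$ and nebentypus $\varepsilon$ with $[L:\QQ]\leq 3qr^2R^3$.
\end{lemma}
\begin{proof}
Take $N\in\{M,Mq\}$ and let $\nu(N)$ be its number of prime factors. The formula of Cohen and Oesterl\'e \cite{CO} gives
\[
\dim S_k(N,\varepsilon)=\frac{k-1}{12}\,N\prod_{p\mid N}\Big(1+\frac1p\Big)-2^{\nu(N)-1}.
\]
Here the elliptic terms vanish because $4\mid N$, and there is no correction in weight $2$ because $\varepsilon\neq1$. Since $\varepsilon$ has conductor $M$, the number of newforms of level $Mq$ is
\[
D:=\dim S_k(Mq,\varepsilon)-2\dim S_k(M,\varepsilon)=\frac{(k-1)(q-1)}{12}\,M\prod_{p\mid M}\Big(1+\frac1p\Big)>0.
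\]
Let $f$ be one of them. Its component at $q$ is a twist of the Steinberg representation, so it is non-CM.

The conjugates of $f$ over $\QQ(\zeta_m)\subseteq E$ are newforms in the same space. Since $m$ and $M$ have the same prime factors, $[E:\QQ]\leq\varphi(m)D\leq qmM/6$. We have $L\subseteq E(\zeta_{2m})$, and so $[L:\QQ]\leq qmM/3=\frac83qr^2R^3$.
\end{proof}

Fix such an $f$.

\begin{lemma}\label{L:cyclic}
The field $K$ contains an abelian extension $C$ of $\QQ$ that has an automorphism of order $r$.
\end{lemma}
\begin{proof}
For $p\mid 2r$, let $\xi_p\in E$ be a root of unity with the same order as $\varepsilon_p$. This order is $p^{e_p+1}$ for odd $p$ and $2^{e_2+2}$ for $p=2$. The fields $\QQ(\xi_p+\xi_p^{-1})$ are linearly disjoint, and each is cyclic of degree divisible by $p^{e_p}$. So their compositum $C$ has an automorphism of order $r$.

Take any prime $\Lambda\nmid M$ of $E$, and let $\lambda$ be the prime of $K$ below it. By (\ref{E:invariant}), the Chebotarev density theorem and continuity, $\tr^2\!/\!\det$ maps $\rho_\Lambda(G)$ into $K_\lambda$. Inertia at $p$ acts by $1\oplus\varepsilon_p$, so one of the values is $2+\xi_p+\xi_p^{-1}$. Hence all but finitely many primes of $K$ split completely in $KC$, which forces $C\subseteq K$.
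\end{proof}

\begin{lemma}\label{L:LK}
If $r$ is even, then $L=K$.
\end{lemma}
\begin{proof}
Let $g$ be the newform obtained by twisting $f$ by $\mu^{-1}$. It has weight $2$ and trivial nebentypus, and $a_p(g)^2=r_p$ for $p\nmid Mq$. So $L$ is its coefficient field. Take any $\gamma\in\Gal(L/K)$ and extend it to $\Qbar$. By \S\ref{S:background}, $g^\gamma$ is the twist of $g$ by a character $\eta$ that is unramified at all $p\nmid Mq$ and satisfies $\eta^2=1$.

Take $p\mid M$. Inertia at $p$ acts through the characters $\mu_p^{\pm1}$ for $g$, and through $(\mu_p^\gamma)^{\pm1}$ for $g^\gamma$. So $\eta_p$ is a power of $\mu_p$. It follows that $\eta_p=1$ for odd $p$ and that $\eta_2$ is even.

The prime $q$ divides the levels of $g$ and $g^\gamma$ exactly once. A twist of $g$ by a character ramified at $q$ has level divisible by $q^2$, so $\eta$ is unramified at $q$. Since $a_q(g)=\pm1$ is fixed by $\gamma$, we have $\eta(q)=1$.

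Thus $\eta$ is either trivial or $\big(\frac{8}{\cdot}\big)$, and the latter is excluded because $q\equiv\pm3\pmod8$. Therefore, $g^\gamma=g$ and $\gamma$ is trivial on $L$.
\end{proof}

\subsection{End of proof}

Choose $\sigma_0\in G$ whose restriction to $C$ has order $r$. The least positive exponent for which a power of $\sigma_0$ fixes $K$ pointwise is then a multiple of $r$, say $rt$. Put $\sigma:=\sigma_0^t$ if $r$ is even and $\sigma:=\sigma_0^{2t}$ if $r$ is odd. In both cases, $1,\sigma,\ldots,\sigma^{r-1}$ have distinct restrictions to $K$. Moreover, $\sigma^r$ fixes $L$ pointwise. For even $r$ this is Lemma~\ref{L:LK}, and for odd $r$ it holds because $\Gal(L/K)$ is killed by $2$.

Let $\mathcal X$ be the set of embeddings $L\hookrightarrow\Qbar$, and let $H$ be the group of permutations of $\mathcal X$ induced by $G$. The restrictions to $L$ of $1,\sigma,\ldots,\sigma^{r-1}$ form a cycle $\omega$ of $\sigma$. In every $H$-translate of $\omega$, the $r$ entries have distinct restrictions to $K$.

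By Lemma~\ref{L:count} and the Chebotarev density theorem, the primes $\ell$ that are unramified in $L$ and whose Frobenius has such a translate as a cycle have density at least $1/[L:\QQ]$. For such an $\ell$, the cycle corresponds to a prime of $L$ of degree $r$ that lies over a prime $\lambda$ of $K$ of degree $r$. Since $L/K$ is Galois, $\lambda$ splits completely in $L$. By Theorem~\ref{T:RZ}, the group $\PSL_2(\FF_{\ell^r})$ is a Galois group over $\QQ$ for all but finitely many of these $\ell$. Lemma~\ref{L:small} now gives the stated bound for $\delta(r)$.

Finally, $R\leq 2r$. The product of the primes less than $q$ that are congruent to $\pm3$ modulo $8$ divides $r$, so $q\ll\log r$ by the prime number theorem for arithmetic progressions. Hence $\delta(r)\gg1/(r^5\log r)$.

\section{Examples}

We now prove Theorem~\ref{T:35}. The groups are realized by Theorem~\ref{T:criterion} and, for the congruence classes modulo $13$, by \cite[\S1.3]{Z}. It remains to compute the densities. The numerical statements below are finite calculations with the matrices $A_{k,c}$, which here have size at most $5$. A polynomial has \emph{type} $(d_1,d_2,\ldots)$ at $p$ if it is squarefree modulo $p$ and its irreducible factors modulo $p$ have degrees $d_1,d_2,\ldots$.

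\begin{lemma}\label{L:product}
Let $g_1,\ldots,g_s\in\QQ[x]$ have degrees $d_1,\ldots,d_s$ and Galois groups $\mathfrak S_{d_1},\ldots,\mathfrak S_{d_s}$. If their discriminants are independent in $\QQ^\times/(\QQ^\times)^2$, then $g_1\cdots g_s$ has Galois group $\prod_i\mathfrak S_{d_i}$.
\end{lemma}
\begin{proof}
By induction, we may assume this for $g_1\cdots g_{s-1}$. The quadratic subfields of its splitting field then come from products of the first $s-1$ discriminants. Every proper normal subgroup of $\mathfrak S_{d_s}$ lies in $\mathfrak A_{d_s}$. So if the splitting fields of $g_1\cdots g_{s-1}$ and $g_s$ had a non-trivial intersection, it would contain the square root of the discriminant of $g_s$. This contradicts independence.
\end{proof}

\subsection{The cubics and quartics}\label{SS:cubics}

Let $g_1,\ldots,g_7$ be the monic polynomials obtained from the $P_{k,c}(x)$ by the following substitutions and division by a power of $2$.
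\[
\begin{array}{c|c|c|l}
i&(k,c)&x&g_i(y)\\ \hline
1&(11,0)&8y+9&y^3+10y^2-72y+54\\
2&(13,0)&8y+1&y^3+34y^2-467y-11880\\
3&(15,2)&8y+25&y^3-2y^2-7364y+78438\\
4&(15,0)&4y+117&y^4-49332y^2+211680y+58109076\\
5&(17,0)&4y-39&y^4-420102y^2+501984y+26922801465\\
6&(17,1)&4y+277&y^4-511422y^2-10801376y+12787098225\\
7&(19,2)&4y-1923&y^4-2357268y^2-1407709728y-151365471660
\end{array}
\]
Let $\Delta_i$ be the discriminant of $g_i$. The next table gives the signs of the Legendre symbols $\big(\frac{\Delta_i}{p}\big)$.
\[
\begin{array}{c|ccccccc}
p&\Delta_1&\Delta_2&\Delta_3&\Delta_4&\Delta_5&\Delta_6&\Delta_7\\ \hline
19&+&-&-&+&+&-&-\\
41&+&+&+&-&-&-&-\\
43&-&-&-&+&+&-&+\\
47&-&+&+&-&+&-&-\\
59&-&-&+&+&-&-&+\\
61&-&-&-&+&-&+&-\\
67&-&+&+&-&+&-&+
\end{array}
\]
Suppose that $\prod_i\Delta_i^{x_i}$ is a square, with $x_i\in\{0,1\}$. The primes $47$ and $67$ give $x_7=0$, and then $43$ and $61$ give $x_5=x_6$. The primes $41$, $67$, $59$ and $43$ give, in turn, $x_4=0$, $x_1=x_6$, $x_2=x_6$ and $x_3=x_6$. The prime $19$ then gives $x_6=0$. So the $\Delta_i$ are independent modulo squares.

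The cubics $g_1$ and $g_3$ are Eisenstein at $2$, and $g_2$ is irreducible modulo $23$. The quartics $g_4$, $g_5$, $g_6$, $g_7$ have type $(3,1)$ at $19$, $13$, $23$, $29$, respectively, and have no root modulo $7$, $17$, $43$, $41$, respectively. So all seven polynomials are irreducible, and their Galois groups contain a $3$-cycle and an odd permutation. These groups are thus the full symmetric groups. By Lemma~\ref{L:product}, the splitting field $F_1$ of $g_1\cdots g_7$ has Galois group $\mathfrak S_3^3\times\mathfrak S_4^4$.

\subsection{The quintics}\label{SS:quintics}

The four quintics have the following types; the blank entries are not needed.
\[
\begin{array}{c|ccccc}
&19&23&29&31&37\\ \hline
P_{19,0}&(5)&&(5)&(2,1,1,1)&\\
P_{21,0}&(2,1,1,1)&&&(5)&\\
P_{21,1}&(5)&(4,1)&(4,1)&(2,1,1,1)&\\
P_{23,2}&(1,1,1,1,1)&(3,1,1)&(3,2)&(2,1,1,1)&(4,1)
\end{array}
\]
Each is irreducible; for the last one, compare the types at $29$ and $37$. Each Galois group contains a transposition and is therefore $\mathfrak S_5$.

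Suppose that the product of the four discriminants, in the order listed and with exponents $x_1,\ldots,x_4\in\{0,1\}$, is a square. The discriminant is a square modulo $p$ exactly when the type at $p$ is that of an even permutation. So the primes $19$, $29$, $31$ and $23$ give, in turn, $x_2=0$, $x_3=x_4$, $x_1=0$ and $x_3=0$. By Lemma~\ref{L:product}, the splitting field $F_2$ of the four quintics has Galois group $\mathfrak S_5^4$.

\subsection{The densities}

One fifth of the elements of $\mathfrak S_5$ are $5$-cycles. By \S\ref{SS:quintics} and the Chebotarev density theorem, $\mathcal S_5$ has density $1-(4/5)^4$. This proves Theorem~\ref{T:35}(ii).

Since $F_1/\QQ$ is solvable, the normal subgroup $\Gal(F_1F_2/F_1)$ of $\mathfrak S_5^4$ contains $\mathfrak A_5^4$. In $\mathfrak S_3$, in $\mathfrak S_4$, and in each of the two cosets of $\mathfrak A_5$ in $\mathfrak S_5$, exactly one third of the elements have a cycle of length $3$. Counting in each coset of $\mathfrak A_5^4$, and then using \S\ref{SS:cubics}, we find that the proportion of elements of $\Gal(F_1F_2/\QQ)$ with no cycle of length $3$ on the roots of any member of $\mathcal P$ is $(2/3)^4(2/3)^7$. So $\mathcal S_3$ has density $1-(2/3)^{11}$.

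The primes congruent to $\pm2$, $\pm3$, $\pm4$ or $\pm6$ modulo $13$ are those that are inert in the cubic subfield $F_0$ of $\QQ(\zeta_{13})$. Neither $\Gal(F_1F_2/F_1)$ nor $\Gal(F_1/\QQ)$ has a quotient of order $3$, so $F_0$ is linearly disjoint from $F_1F_2$. The primes that are neither in $\mathcal S_3$ nor inert in $F_0$ therefore have density $\frac13(2/3)^{11}=2^{11}/3^{12}$. This proves Theorem~\ref{T:35}(i).

\end{document}
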